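\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Open problem}

\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\co}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\dtv}{d_{\mathrm{TV}}}

\begin{document}
\title[On Yang--Baxter moves in random sorting networks]{On Yang--Baxter moves in random sorting networks and a conjecture of Reiner}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of Yang--Baxter moves applicable to a uniformly random reduced word of the reverse permutation of $n$ elements. Reiner showed that its mean is $1$ and conjectured that it is asymptotically Poisson. The conjecture is proved, with total variation error $O(n^{-2})$, and this exponent is best possible. The variance is shown to be exactly $(N-4)/(N-2)$, where $N=\binom n2$. Moreover, the locations of the moves converge to an explicit Poisson process. The last result extends to type B, where the number of moves is asymptotically Poisson with mean $2$.
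\end{abstract}

\maketitle

\section{Introduction}
An $n$-element sorting network is a reduced word $w_1\dots w_N$ of the reverse permutation in $\Sym_n$, where $N=\binom n2$. A Yang--Baxter move replaces a factor $iji$ with $\abs{i-j}=1$ by $jij$. For example, the network $123212$ admits two such moves. Together with the commutations, these moves connect all reduced words of a permutation. Sorting networks were counted by Stanley~\cite{Sta84}, and Edelman and Greene~\cite{EG87} put them in bijection with standard Young tableaux (SYT) of staircase shape. The study of random sorting networks began with~\cite{AHRV07}. Both their global limit~\cite{Dau22} and their local limit~\cite{ADHV19,GR19} are now known.

Let $X_n$ be the number of Yang--Baxter moves applicable to a uniformly random sorting network. In 2005 Reiner~\cite{Rei05} proved that $\E X_n=1$ for all $n\ge3$. He conjectured that $X_n$ converges in distribution to a Poisson variable, and suggested the value $(N-4)/(N-2)$ for its variance. Similar expectations were later found for type B~\cite{Ten07}, for commutations~\cite{Ten15}, and within a single commutation class~\cite{STWW17,LPS18}. All of these are first moments, and to our knowledge both of Reiner's predictions have remained open. The local limit does not decide them. It describes a window of boundedly many letters over about $n$ steps, whereas $X_n$ counts events of vanishing probability in about $n^2$ such windows.

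\smallskip
This paper has three groups of results.

\smallskip
In Section~\ref{S:variance} we prove the variance formula (Theorem~\ref{variance}). The proof resembles an argument of Linusson, Potka and Sulzgruber~\cite[Thm.~6.2]{LPS18}, who count the adjacencies in a column of a tableau, at all times simultaneously, by using partial promotion to push them to the largest entry. A related bijection is due to Schilling, Thi\'ery, White and Williams~\cite{STWW17}, who asked whether such methods apply to the set of all sorting networks. The argument of~\cite{LPS18} can be written as a telescoping sum of commutators. We use a similar sum in the nilCoxeter algebra, where it pushes one Yang--Baxter move along the word until it meets another.

\smallskip
Sections~\ref{S:components} and~\ref{S:poisson} contain the proof of the Poisson conjecture. Theorem~\ref{poisson} bounds the total variation distance by $O(n^{-2})$ and shows that the exponent cannot be improved. We cut the network into blocks and resample each block by commutations. This shows that $X_n$ is close to a mixture of Poisson variables. The variance formula then forces the random parameter of the mixture to be nearly constant.

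\smallskip
Finally, Section~\ref{S:locations} determines where the moves occur. They form a Poisson process in the limit, uniform in time and with density $\frac{128}{3\pi}(y(1-y))^{3/2}$ in space (Theorem~\ref{process}). The doubling of shifted diagrams, which is the tool behind the limit shape theorem of~\cite{LPS18}, transfers our main estimate to type B. Thus Tenner's mean $2-4/n$ from~\cite{Ten07} is also refined to a Poisson limit (Corollary~\ref{typeB}).

\section{Background}\label{S:background}

This section collects the notation and the known results that we use. We write $[n]=\{1,\dots,n\}$ and $(x)_k=x(x-1)\cdots(x-k+1)$. The Poisson distribution with mean $\xi$ is denoted by $\Po_\xi$.

\subsection{Partitions and tableaux}
Diagrams are drawn in English convention. Let $f_\lambda$ be the number of SYT of shape $\lambda$, and let $f^{\sh}_\lambda$ be the number of shifted SYT when $\lambda$ is strict. Put $H_\lambda=\abs\lambda!/f_\lambda$ and $H^{\sh}_\lambda=\abs\lambda!/f^{\sh}_\lambda$. We use the hook-length formulas in the following form, see~\cite{Mac95}. If $\lambda$ has at most $r$ parts and $x_i=\lambda_{r-i}+i$ for $0\le i<r$, then
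\begin{equation}\label{eq:hook}
H_\lambda=\prod_i x_i!\prod_{i<j}\frac1{x_j-x_i}.
\end{equation}
If $\lambda$ is strict with parts $x_0<\dots<x_{r-1}$, then
\begin{equation}\label{eq:shhook}
H^{\sh}_\lambda=\prod_i x_i!\prod_{i<j}\frac{x_j+x_i}{x_j-x_i}.
\end{equation}
The \emph{shift-symmetric partition} $\Lambda$ of a strict partition $\lambda$ has the cells $(i,j+1)$ and $(j,i)$, where $(i,j)$ runs through the shifted diagram of $\lambda$. If $\ell(\lambda)$ is the number of parts of $\lambda$, then by~\cite[Prop.~3.1]{LPS18}
\begin{equation}\label{eq:double}
H_\Lambda=2^{\ell(\lambda)}(H^{\sh}_\lambda)^2.
\end{equation}

\subsection{Sorting networks}
We consider two settings.
\begin{itemize}
\item In \emph{type A} the group is $\Sym_n$, the letters are $1,\dots,n-1$, and $N=\binom n2$. The associated shape is the staircase $\Delta_n=(n-1,\dots,1)$. Its row of length $i$ has the \emph{label} $i$.
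\item In \emph{type B} the group is the hyperoctahedral group, the letters are $0,\dots,n-1$, and $N=n^2$. The associated shape is the shifted diagram of $(2n-1,\dots,3,1)$. Its row of length $2i+1$ has the \emph{label} $i$.
\end{itemize}
In both shapes every row ends in a corner. A \emph{sorting network} is a reduced word $w=w_1\dots w_N$ of the longest element $w_0$, and random networks are always uniform. Letters that differ by at least $2$ commute.

A \emph{braid} is a word $iji$ with $i,j\ge1$ and $\abs{i-j}=1$. Its \emph{height} is $\min(i,j)$. We say that $w$ has a braid at position $k$ if $w_kw_{k+1}w_{k+2}$ is a braid. The number of such $k$ is denoted by $X_n$ in type A and by $X_n^B$ in type B. Since $ijij$ is not reduced, there cannot be braids at both $k$ and $k+1$.

Let $\bar\imath=n-i$ in type A and $\bar\imath=i$ in type B. The map $w\mapsto w_2\dots w_N\overline{w_1}$ permutes the sorting networks. Hence a random network is \emph{stationary}: each factor has the same distribution as the prefix of the same length.

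Given an SYT $T$ of the associated shape, perform the following step for $k=1,\dots,N$. Let $w_k$ be the label of the row containing the largest entry, which is $N+1-k$. Delete this entry. Slide the larger of the north and west neighbours of the hole into the hole, and repeat until the hole is at $(1,1)$. Fill it with a new smallest entry.

\begin{thm}[\cite{EG87} for type A, \cite{Hai92} for type B]\label{EG}
The map $T\mapsto w_1\dots w_N$ is a bijection from the SYT of the associated shape to the sorting networks.
\end{thm}

Note that one step moves each entry by at most one cell, to the south or to the east.

\subsection{The nilCoxeter algebra}
This subsection concerns type A. The \emph{nilCoxeter algebra} has generators $u_1,\dots,u_{n-1}$ and relations
\[
u_i^2=0,\qquad u_iu_{i+1}u_i=u_{i+1}u_iu_{i+1},\qquad u_iu_j=u_ju_i\quad(\abs{i-j}\ge2).
\]
We set $u_i=0$ for all other $i\in\Z$, so the relations hold for all indices. A product of generators is zero unless it comes from a reduced word of some $\sigma\in\Sym_n$, and then it equals a basis element $u_\sigma$. Let $\co x$ be the coefficient of $u_{w_0}$ in $x$.

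\begin{thm}[\cite{Sta84,FS94}]\label{stanley}\leavevmode
\begin{enumerate}[(i)]
\item The elements $h_k(u)=\sum_{i_1>\dots>i_k}u_{i_1}\cdots u_{i_k}$ commute. Hence $h_k\mapsto h_k(u)$ defines $g(u)$ for every symmetric function $g$.
\item The number $\co{g(u)}$ is the Hall inner product of $g$ with the Schur function $s_{\Delta_n}$.
\item If $\pi\in\Sym_n$ avoids $2143$, then $\pi$ has $f_\mu$ reduced words, where the parts of $\mu$ are the numbers $\#\{k>j:\pi(k)<\pi(j)\}$ for $j\in[n]$.
\end{enumerate}
\end{thm}

\section{The variance}\label{S:variance}

In this section we work in type A with $n\ge4$. Put $f=f_{\Delta_n}$, $U=\sum_iu_i$ and $[x,y]=xy-yx$. Our computation rests on the identity
\begin{equation}\label{eq:telescope}
\sum_{r+s=k}U^r[U,x]U^s=U^{k+1}x-xU^{k+1}.
\end{equation}

To see the connection with partial promotion, let $v_j$ be the operator, acting from the right, that adds a cell to column $j$ of a Young diagram. The commutator of $\sum_jv_j$ with $\sum_{j>c}v_j$ adds a horizontal domino in the columns $c$ and $c+1$. So \eqref{eq:telescope}, applied to these operators, equates the number of horizontal adjacencies in column $c$ with the number of SYT whose largest entry lies to the right of that column. This is \cite[Thm.~6.2]{LPS18} for ordinary shapes. We shall write a braid as a commutator in the same way, up to a term that commutes with $U$.

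For $x$ homogeneous of degree $k\le N$ define $\varphi(x)=\co{xU^{N-k}}$. Thus $\varphi(u_{i_1}\cdots u_{i_k})$ is the number of networks that begin with $i_1\dots i_k$. Let $x\mapsto\bar x$ be the automorphism $u_i\mapsto u_{n-i}$, and let $x\mapsto x^*$ be the anti-automorphism that fixes each $u_i$. Both fix $U$ and preserve $\co\cdot$. Rotation of networks gives $\co{xy}=\co{y\bar x}$. Consequently
\begin{equation}\label{eq:sym}
\varphi(\bar x)=\varphi(x^*)=\varphi(x)\qquad\text{and}\qquad\varphi([U,x])=0.
\end{equation}

Define
\[
a_i=[u_{i+1},u_i],\qquad b_i=u_iu_{i+1}u_i,\qquad d_i=b_iu_{i+2}u_{i+1}+u_{i+1}u_{i+2}b_i,
\]
and
\[
L=-\sum_ii\,a_i,\qquad B=\sum_ib_i,\qquad D=\sum_id_i,\qquad P=p_3(u),
\]
where $p_3$ is the third power sum. Then $2B$ is the sum of all braids, and $\bar B=B$. The element $D$ is the sum of all words $j\,(j\mp1)\,j\,(j\pm1)\,j$, that is, of all reduced words formed by two overlapping braids. By Theorem~\ref{stanley}~(i), $P$ commutes with $U$.

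\begin{lem}\label{commutator}
We have $B=[U,L]-P$.
\end{lem}

\begin{proof}
Let $t_i=[u_{i+2},a_i]$. The relations give $[u_i,a_i]=2b_i$, $[u_{i+1},a_i]=-2b_i$ and $[u_{i-1},a_i]=-t_{i-1}$. Hence $[U,a_i]=t_i-t_{i-1}$, and so $[U,L]=\sum_it_i$.

Since $p_3=h_1^3-3h_2h_1+3h_3$, the element $P$ is the sum of all $u_iu_ju_k$, taken with weight $-2$ if $i>j\le k$ and with weight $1$ otherwise. We collect the reduced words of each permutation of length three. If its letters do not form an interval, then exactly one third of its three or six reduced words have weight $-2$, and the total is zero. The coefficient of $b_i$ is $1-2=-1$. The words with the three letters $i,i+1,i+2$ contribute
\[
u_{i+2}u_{i+1}u_i-u_{i+2}u_iu_{i+1}-u_{i+1}u_iu_{i+2}+u_iu_{i+1}u_{i+2}=t_i.
\]
Thus $P=\sum_it_i-B$.
\end{proof}

For a partition $\rho$ of size at most $N$, let $\chi_\rho$ be the value of the irreducible character of $\Sym_N$ indexed by $\Delta_n$ at the cycle type $(\rho,1^{N-\abs\rho})$. By Theorem~\ref{stanley}~(ii) we have $\varphi(P)=\chi_3$ and $\varphi(P^2)=\chi_{33}$. The next lemma evaluates the terms that arise when two braids meet.

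\begin{lem}\label{collision}
We have $\varphi([L,B])=\varphi(D)=2\chi_5$.
\end{lem}

\begin{proof}
The number $\varphi(u_\sigma)$ counts the reduced words of $\sigma^{-1}w_0$, or equivalently of $w_0\sigma$. If $\sigma$ avoids $3412$, then Theorem~\ref{stanley}~(iii) gives $\varphi(u_\sigma)=f_\mu$, where the parts of $\mu$ are the numbers
\begin{equation}\label{eq:code}
\#\{k>j:\sigma(k)>\sigma(j)\},\qquad j\in[n].
\end{equation}

The permutations belonging to $b_iu_{i+2}u_{i+3}$ and $b_iu_{i+3}u_{i+2}$ have the patterns $32451$ and $32514$ in the positions $i,\dots,i+4$, and fix all other points. Both avoid $3412$. In these positions the numbers \eqref{eq:code} exceed $n-i-4$ by $(2,2,1,0,0)$ and by $(2,2,0,1,0)$, respectively. The two shapes agree, so $\varphi(b_ia_{i+2})=0$. Since $a_i^*=-a_i$ and $b_i^*=b_i$, it follows from \eqref{eq:sym} that $\varphi([a_{i+2},b_i])=0$ for all $i$. Applying $x\mapsto\bar x$ gives $\varphi([a_{i-2},b_i])=0$ for all $i$.

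Next, $[a_j,b_i]=0$ if $j=i$ or $\abs{j-i}\ge3$. Since $u_i$ and $u_{i+1}$ annihilate $b_i$ from both sides, we also have $[a_{i+1},b_i]=-d_i$ and $[a_i,b_{i+1}]=d_i$. Therefore
\[
\varphi([L,B])=\sum_i\big((i+1)-i\big)\varphi(d_i)=\varphi(D).
\]

Finally, $\varphi(d_i)=2\varphi(b_iu_{i+2}u_{i+1})$ by \eqref{eq:sym}. The corresponding permutation has the pattern $3421$ in the positions $i,\dots,i+3$ and avoids $3412$. With $r=n-i-3$, its shape $\mu$ arises from $\Delta_n$ by replacing the parts $r+3,r+2,r+1$ by $r+1,r,r$. This removes a rim hook with five cells and three rows. As $i$ runs through $[n-3]$ we obtain all rim hooks of size five in $\Delta_n$. The Murnaghan--Nakayama rule now gives $\varphi(D)=2\chi_5$.
\end{proof}

\begin{lem}\label{characters}
Let $\kappa_\rho=(N)_{\abs\rho}\,\chi_\rho/f$. Then
\[
\kappa_3=-\tfrac12(N)_2,\qquad
\kappa_5=\tfrac12(N)_2(N-3),\qquad
\kappa_{33}=\tfrac14(N)_2(N-3)(N-10).
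\]
\end{lem}

\begin{proof}
We use the normalised class sums of Ivanov and Kerov~\cite{IK01}. Fill cycles of lengths $\rho_1,\rho_2,\dots$ with distinct elements of $[N]$ in all $(N)_{\abs\rho}$ ways, and add the resulting permutations. This central element acts by the scalar $\kappa_\rho$. To multiply two such elements, sort the terms by which places of the two fillings carry the same element. For instance, two $3$-cycles can share one element in $9$ ways, two elements in $18$ ways, and three elements in $6$ ways. In the last two cases the product depends on whether the orientations agree. One finds
\begin{align*}
\kappa_2^2&=\kappa_{22}+4\kappa_3+2(N)_2,\\
\kappa_4\kappa_2&=\kappa_{42}+8\kappa_5+8\kappa_{31}+4\kappa_{22},\\
\kappa_3^2&=\kappa_{33}+9\kappa_5+9\kappa_{31}+9\kappa_{22}+3\kappa_3+3(N)_3.
\end{align*}
All hook-lengths of $\Delta_n$ are odd, so $\kappa_\rho=0$ whenever $\rho$ has an even part. The first line gives $\kappa_3$. The second gives $\kappa_5=-\kappa_{31}=-(N-3)\kappa_3$. The third gives $\kappa_{33}=\kappa_3^2-3\kappa_3-3(N)_3$.
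\end{proof}

We can now compute the variance. The proof recovers Reiner's value of the mean along the way.

\begin{thm}\label{variance}
For all $n\ge4$ we have $\E X_n=1$ and
\[
\Var X_n=\frac{N-4}{N-2}.
\]
\end{thm}

\begin{proof}
By stationarity, Lemma~\ref{commutator} and \eqref{eq:sym},
\[
f\,\E X_n=2(N-2)\varphi(B)=-2(N-2)\chi_3=f.
\]
Hence $\Var X_n=\E(X_n)_2$.

We count networks with an unordered pair of marked braids. Overlapping pairs contribute $(N-4)\varphi(D)$. Two braids separated by $r\ge0$ letters can be placed in $s+1$ ways, where $r+s=N-6$. They contribute $4(s+1)\co{BU^rBU^s}$. Since $\co{BU^rBU^s}=\co{BU^sBU^r}$, we may replace $s+1$ by $(N-4)/2$ in the sum over $r$. Thus
\[
f\,\E(X_n)_2=(N-4)\big(2\varphi(D)+4\Sigma\big),\qquad\text{where }\Sigma=\sum_{r+s=N-6}\co{BU^rBU^s}.
\]
Insert Lemma~\ref{commutator} for the second factor $B$ and apply \eqref{eq:telescope}. This gives
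\begin{align*}
\Sigma&=\co{BU^{N-5}L}-\co{BLU^{N-5}}-(N-5)\varphi(BP)\\
&=\varphi([L,B])-(N-5)\varphi(BP).
\end{align*}
Moreover, $\varphi(BP)=\varphi([U,LP])-\varphi(P^2)=-\chi_{33}$. By Lemmata~\ref{collision} and~\ref{characters},
\[
\frac{\E(X_n)_2}{N-4}=\frac{12\chi_5+4(N-5)\chi_{33}}f=\frac{12\kappa_5+4\kappa_{33}}{(N)_5}
=\frac{(N)_2(N-3)(N-4)}{(N)_5}=\frac1{N-2}.\qedhere
\]
\end{proof}

For example, of the $16$ networks with $n=4$, four have no braid, eight have one and four have two. The variance is $1/2$, as claimed.

\begin{prob}
Find a bijective proof of Theorem~\ref{variance}.
\end{prob}

\section{Blocks and components}\label{S:components}

This section applies to both types. We show that a factor of a random network whose length is a small multiple of $n$ splits into short commuting pieces. From now on $n$ is large, and $C$ denotes an absolute constant that may change from line to line.

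Let $\lambda$ be the associated shape. Write $F_\mu$ for $f_\mu$ in type A and for $f_\mu^{\sh}$ in type B.

\begin{lem}\label{ratio}
If the (shifted) diagram of $\mu$ is obtained from that of $\lambda$ by deleting $s\le n$ cells, then $F_\mu/F_\lambda\le(C/n)^s$.
\end{lem}

\begin{proof}
Let $\nu$ be a partition with at most $r$ parts whose coordinates in \eqref{eq:hook} satisfy $x_i\in\{2i,2i+1\}$. Let $\pi\subseteq\nu$ have the coordinates $x_i-e_i$, so that $e_i\ge0$. The inequality $1-t\le\exp(-t)$ gives
\[
\frac{H_\nu}{H_\pi}=\prod_i(x_i)_{e_i}\prod_{i<j}\Big(1-\frac{e_j-e_i}{x_j-x_i}\Big)
\le\prod_i\bigg(x_i\exp\sum_{j\ne i}\frac1{x_j-x_i}\bigg)^{e_i}.
\]
The term $1/(x_j-x_i)$ differs from $1/(2j-2i)$ by at most $(j-i)^{-2}$. So the inner sum is at most $\frac12\ln\frac r{i+1}+C$. Since $x_i\le2(i+1)$, we obtain
\begin{equation}\label{eq:ratio}
H_\nu/H_\pi\le(Cr)^{\abs\nu-\abs\pi}.
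\end{equation}

In type A we take $\nu=\Delta_n$ and $r=n$. In type B let $\Lambda$ and $M$ be the shift-symmetric partitions of $\lambda$ and $\mu$. Then
\[
\Lambda=(2n,2n-1,\dots,n+1,n-1,\dots,2,1),
\]
so \eqref{eq:ratio} applies to $\nu=\Lambda$ with $r=2n$. By \eqref{eq:double} and $\ell(\mu)\le\ell(\lambda)$,
\[
H^{\sh}_\lambda/H^{\sh}_\mu\le\sqrt{H_\Lambda/H_M}\le(Cn)^s.
\]
In both types $F_\mu/F_\lambda\le(Cn)^s/(N)_s$, and $(N)_s\ge(N/2)^s$.
\end{proof}

\begin{lem}\label{prefix}
There is a constant $K\ge1$ such that the following holds. If $s\le n$ and each of $E_1,\dots,E_s$ is an interval of at most $s$ integers, then
\[
\P\big(w_k\in E_k\text{ for all }k\in[s]\big)\le(Ks/n)^s.
\]
\end{lem}

\begin{proof}
Let $T$ be the tableau of $w$ in Theorem~\ref{EG}. The entry $N+1-k$ moves at most $k-1$ times before it is deleted. Hence $w_k\in E_k$ leaves at most $2s$ possibilities for its row in $T$. The rows of the $s$ largest entries determine their cells. Each of the at most $(2s)^s$ placements has probability $0$ or $F_\mu/F_\lambda$, with $\mu$ as in Lemma~\ref{ratio}.
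\end{proof}

Put $\varepsilon=1/(4\mathrm eK)$ and fix an integer $m$ with
\[
\sqrt n\le m\le\varepsilon n.
\]
Divide $[N]$ into intervals, called \emph{blocks}, with lengths between $m$ and $2m$. Given a network $w$ and a block, split the set of letters occurring in that block into maximal intervals of consecutive integers. The subword of the block formed by the letters in one such interval is a \emph{component}. For example, a block reading $3\,7\,2\,8\,3\,5$ has the components $323$, $78$ and $5$. This notion is close to the space-time patterns of Angel, Gorin and Holroyd~\cite{AGH12}. Components of different blocks are regarded as different, and $\abs c$ denotes the length of the component $c$.

\begin{lem}\label{small}\leavevmode
\begin{enumerate}[(i)]
\item For each $r$ there is a constant $C_r$ such that $\E\sum_c\abs c^r\le C_rN$, where $c$ runs through the components of all blocks.
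\item We have $\E\sum_c\abs c^3\le Cm^4/n^3$ if $c$ runs through the components of length at least $4$ in one given block.
\item The probability that some component is longer than $m/4$ is at most $2nN2^{-m/4}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a letter $a$ and a set of $s$ positions in a block. Suppose that these positions carry a component with smallest letter $a$. Its letters lie in $\{a,\dots,a+s-1\}$ and commute with all other letters of the block. Moving them to the front of the block is therefore an injection into the set of networks. By stationarity and Lemma~\ref{prefix}, the expected number of components of length $s$ in the block is at most
\[
n\binom{2m}s\Big(\frac{Ks}n\Big)^s\le n\theta^s,\qquad\text{where }\theta=\frac{2\mathrm eKm}n\le\frac12.
\]
There are at most $N/m$ blocks, and the three claims follow by summing over $s$.
\end{proof}

Let $\F$ be the $\sigma$-algebra generated by the components of all blocks. It records the components as words, but not the positions they occupy within their blocks. We write $\E'$ for the expectation given $\F$. Every shuffle of the components of a block arises from that block by commutations. Hence, given $\F$, the blocks are independent uniformly random shuffles of their components.

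Call the component that occupies a position the \emph{colour} of that position. Given $\F$, the probability that $j\le m/4$ distinct positions have prescribed colours $c_1,\dots,c_j$ is at most
\begin{equation}\label{eq:colour}
\prod_{t=1}^j\frac{2\abs{c_t}}m.
\end{equation}
This follows by revealing the positions one at a time. It only requires the blocks to have length at least $3m/4$.

\section{The Poisson limit}\label{S:poisson}

We first prove, in both types, that the number of braids is close to a mixture of Poisson variables. For later use we allow only some of the braids to be counted. Choose a set $V_J$ of braids for every block $J$. A factor is \emph{counted} if it belongs to $V_J$, where $J$ is the block of its first letter. Let $Z$ be the number of counted factors of $w$, and let $W=\E'Z$. All constants below are independent of the sets $V_J$.

\begin{lem}\label{stein}
Let $\eta$ be the supremum of $\abs{\E'[Zg(Z)-Wg(Z+1)]}$ over all $1$-Lipschitz functions $g$ on $\Z_{\ge0}$. Then $\E\eta\le CN/m^4$.
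\end{lem}

\begin{proof}
Adding a constant to $g$ has no effect. We may thus take $g(0)=0$, which shows that $\eta\le3N^2$. By Lemma~\ref{small}~(i) and~(iii), and since $m\ge\sqrt n$, it suffices to prove
\begin{equation}\label{eq:eta}
\eta\le Cm^{-4}\sum_c\abs c^7
\end{equation}
when all components have length at most $m/4$. Fix such components. All probabilities in this proof are conditional on $\F$.

Call components $c$ and $c'$ of two consecutive blocks, in this order, \emph{linked} if the word $cc'$ contains a braid that meets both $c$ and $c'$. In that case one of the last two letters of $c$ occurs in $c'$, and one of the first two letters of $c'$ occurs in $c$. Distinct components of a block have no letter in common, so each component is linked to at most four others. Let $\|c\|$ be the largest length among $c$ and the components linked to it. Then
\begin{equation}\label{eq:norm}
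\sum_c\|c\|^r\le5\sum_c\abs c^r.
\end{equation}

A \emph{candidate} is a tuple $\alpha=(k;c_0,c_1,c_2)$, where $c_t$ is a component of the block containing $k+t$, and any two of the $c_t$ are equal or linked. The set $\Gamma_\alpha=\{c_0,c_1,c_2\}$ has at most two elements, and at most one from each block. A given component lies in $\Gamma_\alpha$ for at most $2m+2$ values of $k$, and for at most four candidates with each $k$.

Let $I_\alpha$ be the indicator of the event that the positions $k,k+1,k+2$ have the colours $c_0,c_1,c_2$ and carry a counted factor. Put $p_\alpha=\E'I_\alpha$. Neighbouring letters of a braid that lie in the same block have the same colour. Therefore $Z=\sum_\alpha I_\alpha$ and $W=\sum_\alpha p_\alpha$. By \eqref{eq:colour} we have $p_\alpha\le(2\|c\|/m)^3$ for each $c\in\Gamma_\alpha$.

Let $w^\alpha$ be the word obtained from $w$ by deleting the components in $\Gamma_\alpha$. The remaining letters keep their blocks. Let $Z_\alpha$ be the number of counted factors of $w^\alpha$. The blocks of $w^\alpha$ are independent uniform shuffles of length at least $3m/4$, and they are independent of the positions of the deleted letters. These positions determine $I_\alpha$. Hence $Z_\alpha$ is independent of $I_\alpha$. We have
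\[
Z=Z_\alpha+I_\alpha+S_\alpha-S'_\alpha,
\]
where $S_\alpha$ is the sum of the $I_\beta$ with $\beta\ne\alpha$ and $\Gamma_\beta\cap\Gamma_\alpha\ne\emptyset$, and $S'_\alpha$ is the number of counted factors of $w^\alpha$ whose letters are not consecutive in $w$. By independence, $\E'[I_\alpha g(Z_\alpha+1)]=p_\alpha\E'g(Z_\alpha+1)$. Comparing these terms with $\E'[I_\alpha g(Z)]$ and $p_\alpha\E'g(Z+1)$ gives
\begin{equation}\label{eq:two}
\eta\le\sum_\alpha\big(\E'[I_\alpha S_\alpha]+p_\alpha\E'[I_\alpha+S_\alpha]\big)
+\sum_\alpha\big(\E'[I_\alpha S'_\alpha]+p_\alpha\E'S'_\alpha\big).
\end{equation}

To bound the first sum, fix $c$ and consider the pairs $\alpha,\beta$ with $c\in\Gamma_\alpha\cap\Gamma_\beta$. There are at most $Cm^2$ of them, and each has $p_\alpha p_\beta\le(2\|c\|/m)^6$. By \eqref{eq:colour} the same bound holds for $\E'[I_\alpha I_\beta]$ if the two triples of positions are disjoint. At most $Cm$ pairs share exactly one position, and then $\E'[I_\alpha I_\beta]\le(2\|c\|/m)^5$. If $\alpha\ne\beta$ share two or three positions, then $I_\alpha I_\beta=0$. So the first sum in \eqref{eq:two} is at most $Cm^{-4}\sum_c\|c\|^6$.

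For the second sum write $c\approx c'$ if the blocks of $c$ and $c'$ are at distance at most two in the sequence of blocks. Fix $c\in\Gamma_\alpha$ and condition on the positions of the at most $2\|c\|$ deleted letters. They interrupt at most $4\|c\|$ triples of consecutive positions of $w^\alpha$. If such a triple carries a braid, then its first colour is some $c'\approx c$, and its other colours are equal or linked to $c'$. By \eqref{eq:colour}, applied to $w^\alpha$, the conditional expectation of $S'_\alpha$ is at most
\[
C\|c\|\,m^{-3}\sum_{c'\approx c}\|c'\|^3.
\]
This holds for all positions of the deleted letters, in particular when $I_\alpha=1$. The sum of the $p_\alpha$ with $c\in\Gamma_\alpha$ is at most $C\|c\|^3/m^2$. Hence the second sum in \eqref{eq:two} is at most
\[
Cm^{-5}\sum_{c\approx c'}\|c\|^4\|c'\|^3\le Cm^{-4}\sum_c\|c\|^7.
\]
Here we used $x^4y^3\le x^7+y^7$, and that each $c$ satisfies $c\approx c'$ for at most $10m$ components $c'$. Now \eqref{eq:eta} follows from \eqref{eq:norm}.
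\end{proof}

\begin{prop}\label{mixture}
For every $A\subseteq\Z_{\ge0}$ we have
\[
\abs{\P(Z\in A)-\E\Po_W(A)}\le\frac{CN}{m^4}
\qquad\text{and}\qquad
\abs{\Var Z-\E Z-\Var W}\le\frac{CN}{m^4}.
\]
\end{prop}

\begin{proof}
We use the Stein--Chen method. By \cite[Lem.~1.1.1]{BHJ92}, for each $\xi>0$ there is a $1$-Lipschitz function $g$ such that
\[
\xi g(z+1)-zg(z)=\mathbf 1_A(z)-\Po_\xi(A)\qquad\text{for all }z\ge0.
\]
Taking $\xi=W$ yields $\abs{\P(Z\in A\mid\F)-\Po_W(A)}\le\eta$. This is also true when $W=0$, since then $Z=0$. The function $g(z)=z$ yields $\abs{\E'Z^2-W^2-W}\le\eta$. Take expectations and apply Lemma~\ref{stein}.
\end{proof}

Differentiating a Poisson expectation with respect to $\xi$ replaces the integrand by its forward difference. Therefore
\begin{equation}\label{eq:smooth}
\Big|\frac{d}{d\xi}\Po_\xi(A)\Big|\le1\qquad\text{and}\qquad\Big|\frac{d^2}{d\xi^2}\Po_\xi(A)\Big|\le2.
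\end{equation}

For the rest of the section we take type A and $m=\lfloor\varepsilon n\rfloor$, and we count all braids, so that $Z=X_n$. The following lemma is needed only for the lower bound.

\begin{lem}\label{moments}
For each positive integer $r$, the moment $\E X_n^r$ is bounded as $n\to\infty$.
\end{lem}

\begin{proof}
Let $Y$ be the number of braids whose positions lie in a given residue class modulo $3$. It suffices to bound the factorial moments of $Y$. The braids counted by $Y$ are disjoint. So \eqref{eq:colour} gives $\E'(Y)_r\le Q^r$ for large $n$, where $Q$ is the sum of $\prod_t(2\abs{c_t}/m)$ over all candidates. By \eqref{eq:norm},
\[
Q\le Cm^{-2}\sum_c\abs c^3\le C\sum_c\frac{\abs c}N\abs c^2.
\]
The weights $\abs c/N$ add up to $1$. Jensen's inequality gives $Q^r\le C^rN^{-1}\sum_c\abs c^{2r+1}$, and Lemma~\ref{small}~(i) applies.
\end{proof}

We now prove Reiner's conjecture. Write
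\[
\dtv(X_n,\Po_1)=\sup_A\abs{\P(X_n\in A)-\Po_1(A)}.
\]

\begin{thm}\label{poisson}
Let $X_n$ be the number of Yang--Baxter moves applicable to a uniformly random reduced word of the reverse permutation in $\Sym_n$. There is a constant $C$ such that
\[
\dtv(X_n,\Po_1)\le Cn^{-2}\qquad\text{for all }n\ge4.
\]
In particular, $\P(X_n=k)\to1/(\mathrm e\,k!)$ for every $k\ge0$. Moreover, for each $\delta>0$ there is $c_\delta>0$ such that $\dtv(X_n,\Po_1)\ge c_\delta n^{-2-\delta}$ for all $n\ge4$.
\end{thm}

\begin{proof}
For the upper bound we may assume that $n$ is large. By Theorem~\ref{variance} we have $\E W=1$ and $\Var X_n<\E X_n$. The second part of Proposition~\ref{mixture} therefore gives
\[
\Var W\le CN/m^4\le Cn^{-2}.
\]
Expand $\xi\mapsto\Po_\xi(A)$ around $\xi=1$ and substitute $W$. The linear term has mean zero, so \eqref{eq:smooth} gives $\abs{\E\Po_W(A)-\Po_1(A)}\le\Var W$. The first part of Proposition~\ref{mixture} completes the proof of the upper bound.

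For the lower bound put $\epsilon_k=\abs{\P(X_n=k)-\Po_1(\{k\})}$, so that $\sum_k\epsilon_k=2\dtv(X_n,\Po_1)$. By Theorem~\ref{variance} the second moments of the two distributions differ by $2/(N-2)$. For every integer $r\ge2$, H\"older's inequality gives
\[
\frac2{N-2}\le\sum_kk^2\epsilon_k\le\Big(\sum_kk^{2r}\epsilon_k\Big)^{1/r}\Big(\sum_k\epsilon_k\Big)^{1-1/r}.
\]
The first factor is bounded in $n$ by Lemma~\ref{moments}. Now choose $r$ with $2r/(r-1)\le2+\delta$.
\end{proof}

\begin{prob}
Does $n^2\dtv(X_n,\Po_1)$ converge to a positive limit?
\end{prob}

\section{Locations of the moves and type B}\label{S:locations}

We return to both types and to arbitrary sets $V_J$. No exact variance is available here, so we prove directly that $W$ is concentrated. For a word $v$ let $q(v)$ be the probability that a random network begins with $v$. For $y\in[0,1]$ define
\[
\varrho(y)=\begin{cases}
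\frac{128}{3\pi}\big(y(1-y)\big)^{3/2}&\text{in type A},\\[2pt]
\frac{32}{3\pi}(1-y^2)^{3/2}&\text{in type B}.
\end{cases}
\]
The integral of $\varrho$ over $[0,1]$ is $1$ in type A and $2$ in type B. For a braid $v$, the expression of $q(v)$ as a quotient of hook-length formulas goes back to~\cite{Rei05,Ten07}.

\begin{lem}\label{onetwo}
Let $v$ and $v'$ be braids of heights $i$ and $i'$.
\begin{enumerate}[(i)]
\item We have $q(v)\le Cn^{-3}$ and $q(vv')\le Cn^{-6}$.
\item If $i/n\to y\in(0,1)$, then $2nNq(v)\to\varrho(y)$.
\item If $\abs{i-i'}\ge20$, then $q(vv')\le\big(1+C(i-i')^{-2}\big)q(v)q(v')$.
\end{enumerate}
\end{lem}

\begin{proof}
Claim (i) is a special case of Lemma~\ref{prefix}.

Let $T$ be the tableau of $w$. The entries $N$ and $N-1$ lie in corners. The entry $N-2$ lies either in a third corner or in a cell adjacent to both $N$ and $N-1$. An entry in a corner stays there until it is deleted. So in the first case $w_1,w_2,w_3$ are distinct. In the second case the first step moves $N-2$ into the corner of $N$, and $w_1w_2w_3$ is a braid. Thus $w$ begins with $v$ if and only if $N,N-1,N-2$ occupy three specified cells in the rows labelled $i$ and $i+1$.

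The coordinates of $\lambda$ are $x_j=2j$ in \eqref{eq:hook} for type A, and $x_j=2j+1$ in \eqref{eq:shhook} for type B, where $0\le j<n$. Removing the three cells changes the set of coordinates by replacing $x=x_{i+1}$ with $x-3$. In type A this gives
\[
q(v)=\frac{(x)_3}{(N)_3}\prod_{t=1}^{i+1}\Big|1-\frac3{2t}\Big|\prod_{t=1}^{n-2-i}\Big(1+\frac3{2t}\Big).
\]
The two products are asymptotic to $i^{-3/2}/\abs{\Gamma(-1/2)}$ and $(n-i)^{3/2}/\Gamma(5/2)$. Hence the right hand side is asymptotic to $\frac{16}{3\pi}N^{-3}(i(n-i))^{3/2}$. In type B there is the additional factor
\[
\prod_{j\ne i+1}\frac{x+x_j}{x+x_j-3}\sim\Big(\frac{n+i}i\Big)^{3/2}.
\]
This proves (ii).

For (iii) suppose that $w$ begins with $vv'$. Then the entries $N-3,N-4,N-5$ lie in rows with labels between $i'$ and $i'+6$ until they are deleted. Entries decrease along a sliding path, so these entries can only be among its first six cells. The first three sliding paths start in the rows labelled $i$ and $i+1$, and therefore do not move them. By the first part of the proof, applied to the tableau obtained after three steps, they occupy the three cells specified by $v'$.

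It follows that $q(vv')\le F_\mu/F_\lambda$, where $\mu$ is obtained by lowering both $x$ and $x'=x_{i'+1}$ by $3$. In type A,
\[
\frac{F_\mu/F_\lambda}{q(v)q(v')}=\frac{\big((N)_3\big)^2}{(N)_6}\cdot\frac{(x-x')^2}{(x-x')^2-9}.
\]
In type B there is the additional factor $1+9/\big((x+x')(x+x'-6)\big)$. Each of these factors is at most $1+C(i-i')^{-2}$.
\end{proof}

\begin{lem}\label{lln}
If $m=\lfloor n^{3/4}\rfloor$, then $\E\abs{W-\E Z}\le Cn^{-1/8}$.
\end{lem}

\begin{proof}
Let $J$ be a block of length $l$. By stationarity, the expected number of counted factors contained in $J$ is
\[
\xi_J=(l-2)\sum_{v\in V_J}q(v)\le Cm/n^2.
\]
Given $\F$, three consecutive letters of a component of length $s$ occupy consecutive positions with probability $\binom{l-2}{s-2}/\binom ls=(s)_2/(l)_2$. Let $Y_J$ be the number of components of $J$ that belong to $V_J$. Their contribution to $W$ is $W_J=6Y_J/(l)_2$. All other counted factors contained in $J$ lie in components of length at least $4$. So Lemma~\ref{small}~(ii) gives
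\begin{equation}\label{eq:mean}
0\le\xi_J-\E W_J\le Cm^2/n^3.
\end{equation}

Next, move an ordered pair of components to the front of the block, as in the proof of Lemma~\ref{small}. Together with Lemma~\ref{onetwo}~(i) and~(iii) this yields
\[
\E(Y_J)_2\le\binom l3^2\sum_{v,v'\in V_J}q(vv')
\le\binom l3^2\bigg(\Big(\sum_{v\in V_J}q(v)\Big)^2+Cn^{-5}\bigg).
\]
Hence $\E W_J^2\le\xi_J^2+Cm^2n^{-5}+Cm^{-2}\xi_J$. By \eqref{eq:mean},
\begin{align*}
\E(W_J-\xi_J)^2&=\E W_J^2-\xi_J^2+2\xi_J(\xi_J-\E W_J)\\
&\le C\Big(\frac{m^2}{n^5}+\frac1{mn^2}+\frac{m^3}{n^5}\Big)\le C\Big(\frac m{n^2}\Big)^2n^{-1/4}.
\end{align*}
Summing over the at most $N/m$ blocks gives $\sum_J\E\abs{W_J-\xi_J}\le Cn^{-1/8}$.

A braid can meet two blocks at no more than $2N/m$ positions, and each position carries a braid with probability at most $Cn^{-2}$. Thus $0\le\E Z-\sum_J\xi_J\le C/m$. By \eqref{eq:mean}, the non-negative variable $W-\sum_JW_J$ has mean at most $C/m+Cm/n$. The triangle inequality completes the proof.
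\end{proof}

To a braid of height $i$ at position $k$ of $w$ assign the point
\[
(k/N,\;i/n,\;w_{k+1}-w_k)\in[0,1]^2\times\{-1,1\}.
\]
Let $\Pi_n$ be the point process formed by all braids of a random network.

\begin{thm}\label{process}
In both types, $\Pi_n$ converges in distribution to the Poisson process whose intensity measure $\nu$ equals $\frac12\varrho(y)\,dt\,dy$ on each of the two copies of $[0,1]^2$.
\end{thm}

\begin{proof}
By Kallenberg's criterion, see \cite[Prop.~3.22]{Res87}, it is enough to show that $\E\Pi_n(R)\to\nu(R)$ and $\P(\Pi_n(R)=0)\to\exp(-\nu(R))$ for every finite union $R$ of rectangles. The first limit follows from stationarity, Lemma~\ref{onetwo}~(i) and~(ii), and dominated convergence.

Take $m=\lfloor n^{3/4}\rfloor$. Let $V_J$ be the set of braids that would give a point of $R$ if they occurred at the first position of $J$. Then $Z$ and $\Pi_n(R)$ count the same braids, except for those that start in one of a bounded number of blocks. Hence $\E\abs{Z-\Pi_n(R)}=O(m/n^2)$. In particular $\E Z\to\nu(R)$, and so $\E\abs{W-\nu(R)}\to0$ by Lemma~\ref{lln}. Since $N/m^4\to0$, Proposition~\ref{mixture} and \eqref{eq:smooth} show that $Z$ converges in distribution to $\Po_{\nu(R)}$. The same is then true of $\Pi_n(R)$.
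\end{proof}

Taking the whole space in type B gives the following.

\begin{cor}\label{typeB}
The number $X_n^B$ of Yang--Baxter moves applicable to a uniformly random reduced word of the longest element of type $B_n$ converges in distribution to $\Po_2$.
\end{cor}

\begin{prob}
Is $\Var X_n^B$ a rational function of $n$ for large $n$?
\end{prob}

\begin{thebibliography}{STWW17}

\bibitem[ADHV19]{ADHV19} O.~Angel, D.~Dauvergne, A.~E.~Holroyd and B.~Vir\'ag, \emph{The local limit of random sorting networks}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{55} (2019), 412--440.

\bibitem[AGH12]{AGH12} O.~Angel, V.~Gorin and A.~E.~Holroyd, \emph{A pattern theorem for random sorting networks}, Electron. J. Probab. \textbf{17} (2012), no.~99.

\bibitem[AHRV07]{AHRV07} O.~Angel, A.~E.~Holroyd, D.~Romik and B.~Vir\'ag, \emph{Random sorting networks}, Adv. Math. \textbf{215} (2007), 839--868.

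\bibitem[BHJ92]{BHJ92} A.~D.~Barbour, L.~Holst and S.~Janson, \emph{Poisson approximation}, Oxford University Press, 1992.

\bibitem[Dau22]{Dau22} D.~Dauvergne, \emph{The Archimedean limit of random sorting networks}, J. Amer. Math. Soc. \textbf{35} (2022), 1215--1267.

\bibitem[EG87]{EG87} P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem[FS94]{FS94} S.~Fomin and R.~P.~Stanley, \emph{Schubert polynomials and the nilCoxeter algebra}, Adv. Math. \textbf{103} (1994), 196--207.

\bibitem[GR19]{GR19} V.~Gorin and M.~Rahman, \emph{Random sorting networks: local statistics via random matrix laws}, Probab. Theory Related Fields \textbf{175} (2019), 45--96.

\bibitem[Hai92]{Hai92} M.~D.~Haiman, \emph{Dual equivalence with applications, including a conjecture of Proctor}, Discrete Math. \textbf{99} (1992), 79--113.

\bibitem[IK01]{IK01} V.~Ivanov and S.~Kerov, \emph{The algebra of conjugacy classes in symmetric groups and partial permutations}, J. Math. Sci. \textbf{107} (2001), 4212--4230.

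\bibitem[LPS18]{LPS18} S.~Linusson, S.~Potka and R.~Sulzgruber, \emph{On random shifted standard Young tableaux and 132-avoiding sorting networks}, arXiv:1804.01795 (2018).

\bibitem[Mac95]{Mac95} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[Rei05]{Rei05} V.~Reiner, \emph{Note on the expected number of Yang--Baxter moves applicable to reduced decompositions}, European J. Combin. \textbf{26} (2005), 1019--1021.

\bibitem[Res87]{Res87} S.~I.~Resnick, \emph{Extreme values, regular variation, and point processes}, Springer, 1987.

\bibitem[Sta84]{Sta84} R.~P.~Stanley, \emph{On the number of reduced decompositions of elements of Coxeter groups}, European J. Combin. \textbf{5} (1984), 359--372.

\bibitem[STWW17]{STWW17} A.~Schilling, N.~M.~Thi\'ery, G.~White and N.~Williams, \emph{Braid moves in commutation classes of the symmetric group}, European J. Combin. \textbf{62} (2017), 15--34.

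\bibitem[Ten07]{Ten07} B.~E.~Tenner, \emph{On expected factors in reduced decompositions in type B}, European J. Combin. \textbf{28} (2007), 1144--1151.

\bibitem[Ten15]{Ten15} B.~E.~Tenner, \emph{On the expected number of commutations in reduced words}, Australas. J. Combin. \textbf{62} (2015), 147--154.

\end{thebibliography}
\end{document}
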